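\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=.9in]{geometry}

\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\dist}{dist}

\title{An infinite $\Z^D$-walk in optimal general position,\\
and its higher-dimensional analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $D\geq3$, some infinite bounded-step walk in $\Z^D$ has at most
$2^k$ vertices on each $k$-flat, for all $k\leq D-2$.  Both the bound and the
range are best possible, and the case $D=3$ is Erd\H{o}s Problem~193.  We
deduce this from a general avoidance theorem for Lipschitz maps into lattices.
The same theorem places $\Z^d$ in $\Z^{d+2}$ with at most
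$\lfloor d/2\rfloor+2$ points on a line, in the smallest codimension allowed by
a theorem of Moreira and Richter.
\end{abstract}

\begin{theorem}\label{thm:walk}
For every $D\geq3$ there are an integer $L$ and an infinite sequence
$P_0,P_1,\ldots$ in $\Z^D$, with
\[
 P_{n+1}-P_n\in\{1,2,\ldots,L\}^D\qquad(n\geq0),
\]
such that for $1\leq k\leq D-2$ every $k$-flat contains at most $2^k$ terms.

Conversely, every infinite sequence of distinct points of $\Z^D$ with bounded
steps has $2^k$ terms on some $k$-flat, for each such $k$, and the number of
its terms on a hyperplane is unbounded.
\end{theorem}

Here a $k$-flat is an affine subspace of dimension $k$.  The path can be
replaced by any space of polynomial growth.  A metric space $X$ has
\emph{growth} $s>0$ if distinct points are at distance at least $1$ and, for
some constant $C_0$, every ball of radius $b\geq1$ has at most $C_0b^s$ points.
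The main examples are $\Z^d$, with $s=d$, and other graphs of polynomial
growth.  Throughout, $|\cdot|$ is the maximum norm on Euclidean space, and
balls are closed.

\begin{theorem}\label{thm:growth}
Let $X$ have growth $s$, and let $D>s+1$ and $\Delta\geq1$ be integers.  There
are a Lipschitz injection $F\colon X\to\Z^D$ and a constant $N$ with the
following properties.
\begin{enumerate}
\item[\textup{(a)}] For $1\leq k\leq D-2s$, every $k$-flat contains at most
$2^k$ points of $F(X)$.
\item[\textup{(b)}] Every line contains at most $\lfloor D/(D-s)\rfloor+1$
points of $F(X)$.
\item[\textup{(c)}] Every algebraic subset of $\mathbb C^D$ that has dimension
less than $D-s$ and is defined by polynomials of degree at most $\Delta$
contains at most $N$ points of $F(X)$.
\end{enumerate}
For $X=\Z^d$ and $s=d$, the map $F$ can be taken bi-Lipschitz.
\end{theorem}

Moreira and Richter \cite[Theorem~2.1]{MR} proved that, for $d,k\geq1$, every
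Lipschitz map $\Z^d\to\Z^{d+k}$ sends arbitrarily large finite sets into
$k$-flats.  Together with (c), this determines the threshold for all $d\geq1$
and $1\leq k<D$: \emph{a Lipschitz injection $\Z^d\to\Z^D$ with boundedly many
points on each $k$-flat exists if and only if $D\geq d+k+1$.}  Part (b) shows,
for instance, that every graph of growth $s<3/2$ can be drawn in $\Z^3$ with
bounded edge lengths and no collinear triple.

Both theorems follow from a criterion that only requires counting.  A
\emph{pattern family} is a set $H$ of $r$-tuples $y=(y_1,\ldots,y_r)$ of
distinct points of $\Z^D$, for a fixed $r\geq2$, that is invariant under the
translations of $\Z^D$.  Its members are \emph{patterns}.  If $e$ is an edge
from $h$ to $i$ in an oriented forest on $[r]=\{1,\ldots,r\}$, put
$y_e=y_i-y_h$.  We say that $H$ has \emph{dimension at most} $\sigma\geq0$ if
there is a constant $C$ such that
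\begin{equation}\label{eq:dimension}
 \#\{y\in H:\ y_1=0,\ y_e\in B_e\text{ for all }e\}
 \leq C\prod_e b_e^{\sigma}
\end{equation}
for every oriented tree on $[r]$ and every assignment to its edges of balls
$B_e\subset\R^D$, with arbitrary centers and with radii $b_e\geq1$.  By
translation invariance, the condition $y_1=0$ may be replaced by $y_i=p$ for
any $i\in[r]$ and $p\in\Z^D$.

\begin{theorem}\label{thm:avoid}
Let $X$ have growth $s$, and fix finitely many pattern families in $\Z^D$ of
dimension at most $\sigma$, where
\[
 s+\sigma<D.
\]
Let $0<\varepsilon\leq1$, and let $\Lambda$ be sufficiently large.  Then for
every $\Lambda$-Lipschitz map $f\colon X\to\R^D$ there is an injection
$F\colon X\to\Z^D$ such that $F-f$ is $\varepsilon\Lambda$-Lipschitz and
$F(X)$ contains no pattern from any of the families.
\end{theorem}

\begin{proof}
We perturb $f$ at a decreasing sequence of scales and round to the lattice at
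the end.  No pattern is excluded before the rounding.  Until then we only keep
a weighted count of the threatening patterns bounded at every lattice point.

Two probabilistic facts are needed, both concerning functions of finitely many
independent variables.  The first is the Lov\'asz local lemma
\cite[Lemma~5.1.1]{AS}, with weights equal to twice the probabilities.  Suppose
that for each of finitely many events, the probabilities of that event and of
all others sharing a variable with it add up to at most $1/4$.  Then with
positive probability none of the events occurs.

For the second, let $Z=\sum_\alpha Z_\alpha$ be a finite sum, where
$Z_\alpha\geq0$ is a bounded function of a set $S_\alpha$ of the variables.
Suppose that for each $\alpha$, the sum of the $Z_\beta$ with
$S_\beta\cap S_\alpha\neq\emptyset$ never exceeds $M>0$.  Then for every
integer $K\geq1$,
\begin{equation}\label{eq:tail}
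 \Prob\bigl(Z>2\,\E Z+2KM\bigr)\leq2^{-K}.
\end{equation}
To see this, fix $\alpha_1,\ldots,\alpha_m$.  The terms of $Z$ that share a
variable with some $Z_{\alpha_i}$ add up to at most $mM$, and the other terms
are independent of $Z_{\alpha_1}\cdots Z_{\alpha_m}$.  Summing over
$\alpha_1,\ldots,\alpha_m$ gives $\E Z^{m+1}\leq(\E Z+mM)\,\E Z^m$.  Hence
$\E Z^K\leq(\E Z+KM)^K$, and Markov's inequality gives \eqref{eq:tail}.

Multiply the metric of $X$ by $\Lambda\geq1$.  The growth bound remains valid
with the same $C_0$, distinct points are now at distance at least $\Lambda$,
and $f$ is $1$-Lipschitz.  We want $F-f$ to be $\varepsilon$-Lipschitz.  It is
enough to treat finite $X$, provided that the threshold for $\Lambda$ depends
on $X$ only through $C_0$ and $s$.  Indeed, take solutions on the balls about a
point $x_0$ and translate them so that $F(x_0)=0$.  Then
$|F(x)|\leq2\dist(x,x_0)$, so a subsequence stabilizes at every point, and its
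limit is a solution on $X$.

Assume therefore that $X$ is finite.  Let $C\geq1$ satisfy
\eqref{eq:dimension} for all the families.  Implied constants, and the meaning
of ``large $j$'', depend only on $D,s,\sigma,C_0$ and the families.  Put
\[
 \eta=\frac{D-s-\sigma}{3},\qquad a_j=2^{j^2}.
\]
Given a map $\Phi\colon X\to\R^D$ and a level $j$, write $a=a_j$ and define
\[
 \mu(p)=\#\{x\in X:|\Phi(x)-p|\leq2a\},\qquad
 \nu(p)=a^{\eta-D}\mu(p)\qquad(p\in\Z^D).
\]
A point $p$ is \emph{live} if $\mu(p)>0$.  A pattern is live if all its points
are live.

A \emph{test} $\tau$ rooted at $p\in\Z^D$ consists of the following data:
\begin{itemize}
\item one of the families $H$, say of $r$-tuples, and an index $i_0\in[r]$;
\item an oriented forest on $[r]$ and, for each edge $e$, a ball $B_e$ with
center in $\Z^D$ and integer radius $b_e\geq1$;
\item a set $I\subset[r]\setminus\{i_0\}$ such that $I\cup\{i_0\}$ contains
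exactly one index from each component of the forest.
\end{itemize}
A pattern $y\in H$ \emph{fits} $\tau$ if $y_{i_0}=p$ and $y_e\in B_e$ for all
$e$.  Put
\[
 W(\tau)=\sum_{\substack{y\text{ live}\\ y\text{ fits }\tau}}\ \prod_{i\in I}\nu(y_i),
 \qquad \beta(\tau)=C\prod_e b_e^\sigma .
\]
We call $\Phi$ \emph{good at level $j$} if
\begin{align}
 \mu(p)&\leq a^{s+\eta}&&\text{for every }p\in\Z^D,\label{eq:mass}\\
 W(\tau)&\leq\beta(\tau)&&\text{for every test $\tau$ whose radii are at most }a^2.
 \label{eq:tests}
\end{align}
Condition \eqref{eq:mass} says exactly that $\nu\leq a^{-\sigma-\eta}$.  If
$I=\emptyset$, the forest is a tree and \eqref{eq:tests} follows from
\eqref{eq:dimension}.  If the forest has no edges, \eqref{eq:tests} reads
\begin{equation}\label{eq:degree}
 \sum_{\substack{y\in H\text{ live}\\ y_{i_0}=p}}\ \prod_{i\neq i_0}\nu(y_i)\leq C.
\end{equation}
Each term here is at least $a^{-Dr}$.  So for a good map, every lattice point
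lies in at most $a^{O(1)}$ live patterns, whatever the size of $X$.

The map $f$ is good at every level $J$ for which $a=a_J$ satisfies
$a^\eta\geq\max(\#X,5^\sigma)$ and $a\geq\operatorname{diam}f(X)$.  Condition
\eqref{eq:mass} is then immediate.  For \eqref{eq:tests}, note that any two
live points are within $5a$ of each other.  Join each $i\in I$ to $i_0$, and
give the new edges the ball of radius $5a$ about the origin.  This produces a
tree, so by \eqref{eq:dimension} at most $\beta(\tau)(5a)^{\sigma\#I}$ live
patterns fit $\tau$.  Each contributes at most $a^{-(\sigma+\eta)\#I}$ to
$W(\tau)$, which proves \eqref{eq:tests}.

The main step is the following claim.  \emph{If $j$ is large and $\Phi$ is
$2$-Lipschitz and good at level $j$, then there is a $j^{-2}$-Lipschitz map
$g\colon X\to\R^D$ such that $\Phi+g$ is good at level $j-1$.}  To prove it,
put
\[
 a=a_j,\qquad a'=a_{j-1},\qquad t=a/a'=2^{2j-1},\qquad \ell=j^2a,\qquad K=j^3.
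\]
We shall use repeatedly that $j=t^{o(1)}$ and $t=a^{o(1)}$.  The symbols
$\mu,\nu,W$ and the word ``live'' refer to $\Phi$ at level $j$, while
$\mu',\nu',W'$ refer to $\Phi+g$ at level $j-1$.

Attach to each $z\in X$ a vector $\xi_z=(\xi_{z,1},\ldots,\xi_{z,D})$, all
entries being independent exponential variables of rate $j^3/a$.  Define the
coordinates of $g$ by
\[
 g_m(x)=\max_{z\in X}\bigl(\min(\xi_{z,m},a)-j^{-2}\dist(x,z)\bigr).
\]
Then $g$ is $j^{-2}$-Lipschitz and takes values in $[0,a]^D$.  Terms with
$\dist(x,z)>\ell$ are negative, so $g(x)$ depends only on the $\xi_z$ with
$\dist(x,z)\leq\ell$.

Each $g_m(x)$ is well spread.  Except with probability at most
$C_0\ell^se^{-j^3}$, it equals
\[
 G=\max_{\dist(x,z)\leq\ell}\bigl(\xi_{z,m}-j^{-2}\dist(x,z)\bigr)\geq0.
\]
Fix $u\geq0$ and an ordering of $X$.  Partition the event $G\geq u$ according
to the first $z$ whose term is at least $u$.  Conditionally on each part, the
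excess of that term over $u$ is again exponential of rate $j^3/a$.  Thus
$\Prob(u\leq G\leq u+4a')\leq4j^3/t$.  For large $j$ it follows that $g_m(x)$
lies in any given interval of length $4a'$ with probability at most $5j^3/t$.
The $D$ coordinates of $g(x)$ are independent.  Moreover, every $x$ counted by
$\mu'(p)$ is counted by $\mu(p)$, because $a+2a'\leq2a$.  Therefore
\begin{equation}\label{eq:mu}
 \mu'(p)\leq\mu(p),\qquad \E\mu'(p)\leq(5j^3/t)^D\mu(p).
\end{equation}
Since $\nu'=t^{D-\eta}a^{\eta-D}\mu'$, we obtain, for large $j$,
\begin{equation}\label{eq:nu}
 \nu'(p)\leq t^D\nu(p),\qquad
 \E\nu'(p)\leq(5j^3)^Dt^{-\eta}\nu(p)\leq\tfrac18\nu(p).
\end{equation}

Consider first condition \eqref{eq:mass} at the new level.  The number
$\mu'(p)$ is a sum of indicators indexed by $x\in X$, and two of them share a
variable only if their indices are within distance $2\ell$.  So \eqref{eq:tail}
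applies with $M=C_0(2\ell)^s$.  By \eqref{eq:mass} and \eqref{eq:mu},
\[
 \E\mu'(p)\leq(5j^3)^Dt^{s+\eta-D}(a')^{s+\eta},\qquad
 KM=C_0j^3(2j^2t)^s(a')^s.
\]
For large $j$ both quantities are at most $\frac14(a')^{s+\eta}$.  Hence
\begin{equation}\label{eq:mass-fails}
 \Prob\bigl(\mu'(p)>(a')^{s+\eta}\bigr)\leq2^{-K}.
\end{equation}

Next consider a test $\tau$, rooted at $p$, with radii at most $(a')^2$ and
with $I\neq\emptyset$.  Let $Y$ be the set of live patterns that fit $\tau$.
By \eqref{eq:mu},
\[
 W'(\tau)\leq\sum_{y\in Y}Z_y,\qquad\text{where }Z_y=\prod_{i\in I}\nu'(y_i).
\]
For a lattice point $q$, put $S(q)=\{z\in X:|\Phi(z)-q|\leq4\ell\}$.  If $x$ is
counted by $\mu(q)$ and $\dist(x,z)\leq\ell$, then
$|\Phi(z)-q|\leq2\ell+2a\leq4\ell$.  So $\nu'(q)$ depends only on the $\xi_z$
with $z\in S(q)$.  Call $q$ and $q'$ \emph{close} if $|q-q'|\leq8\ell$.  If
they are not close, then $S(q)$ and $S(q')$ are disjoint.

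All dependence in this sum is controlled by tests with one more edge.  Let
$i\in I$, let $h\in I\cup\{i_0\}$ be different from $i$, and let $c\in\Z^D$.
Form $\tau^+$ from $\tau$ by removing $i$ from $I$ and adding an edge from $h$
to $i$, with the ball of center $c$ and radius $8\ell\leq a^2$.  The indices
$h$ and $i$ were in different components, so $\tau^+$ is a test, and
\eqref{eq:tests} applies to it.  Using \eqref{eq:nu} and
$\nu(y_i)\leq a^{-\sigma-\eta}$, we find that for large $j$ and every outcome
of the variables,
\begin{equation}\label{eq:extra-edge}
 \sum_{\substack{y\in Y\\ |y_i-y_h-c|\leq8\ell}}Z_y
 \leq t^{Dr}a^{-\sigma-\eta}\,W(\tau^+)
 \leq t^{Dr}(8j^2)^\sigma a^{-\eta}\beta(\tau)
 \leq a^{-\eta/2}\beta(\tau).
\end{equation}

Now put $M=r^2a^{-\eta/2}\beta(\tau)$.  Let $Y_0$ consist of those $y\in Y$ for
which no two of the points $y_i$ with $i\in I$ are close.  By
\eqref{eq:extra-edge} with $c=0$, the patterns outside $Y_0$ contribute at most
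$M$.  For $y\in Y_0$ the factors of $Z_y$ are independent.  As
$I\neq\emptyset$, \eqref{eq:nu} shows that $Z=\sum_{y\in Y_0}Z_y$ satisfies
\[
 \E Z\leq\tfrac18W(\tau)\leq\tfrac18\beta(\tau).
\]
Regard $Z_y$ as a function of the variables indexed by
$\bigcup_{i\in I}S(y_i)$.  If $Z_{y'}$ shares a variable with $Z_y$, then
$y'_i$ is close to $y_m$ for some $i,m\in I$.  By \eqref{eq:extra-edge} with
$h=i_0$ and $c=y_m-p$, these terms $Z_{y'}$ add up to at most $M$.  So
\eqref{eq:tail} applies to $Z$.  For large $j$ we have
$M+\frac14\beta(\tau)+2KM\leq\beta(\tau)$, and hence
\begin{equation}\label{eq:test-fails}
 \Prob\bigl(W'(\tau)>\beta(\tau)\bigr)\leq2^{-K}.
\end{equation}

For a lattice point $p$, let $E_p$ be the event that, for $\Phi+g$ at level
$j-1$, condition \eqref{eq:mass} fails at $p$ or condition \eqref{eq:tests}
fails for a test rooted at $p$.  This can happen only for the finitely many
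live $p$, and a test can fail only if some live pattern $y$ fits it.  There are
$a^{O(1)}$ live patterns through $p$.  Each fits $a^{O(1)}$ of the relevant
tests, since the radii are at most $a^2$ and the center of $B_e$ is within
$a^2$ of $y_e$.  Thus \eqref{eq:mass-fails} and \eqref{eq:test-fails} give
$\Prob(E_p)\leq a^{O(1)}2^{-K}$.

Call two lattice points \emph{linked} if they are equal or lie in a common live
pattern.  The event $E_p$ depends only on the variables indexed by the sets
$S(q)$ with $q$ linked to $p$.  So $E_p$ and $E_{p'}$ share a variable only if
a point linked to $p$ is close to a point linked to $p'$.  Every point is
linked to $a^{O(1)}$ points and close to $a^{O(1)}$ points, so each $p$ has
$a^{O(1)}$ such partners $p'$.  Since $a^{O(1)}2^{-K}=2^{O(j^2)-j^3}$, the local
lemma gives an outcome in which no $E_p$ occurs.  This proves the claim.

Fix a large $j_0\geq2/\varepsilon$.  Start with $f$ at a level $J>j_0$ at which
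it is good, and apply the claim for $j=J,J-1,\ldots,j_0+1$.  The maps remain
$2$-Lipschitz because $\sum_{j>j_0}j^{-2}\leq1/j_0$.  We obtain a map $\Phi$,
good at level $j_0$, such that $\Phi-f$ is $(\varepsilon/2)$-Lipschitz.

Finally we round.  Let $a=a_{j_0}$, and choose the points $F(x)$ independently,
each uniformly among the lattice points within distance $a$ of $\Phi(x)$.  For
every $p\in\Z^D$,
\begin{equation}\label{eq:hit}
 \sum_{x\in X}\Prob\bigl(F(x)=p\bigr)\leq a^{-D}\mu(p)=a^{-\eta}\nu(p)\leq a^{-\eta}.
\end{equation}
The bad events are $F(x)=F(x')$, for $x\neq x'$, and
$(F(x_1),\ldots,F(x_r))=y$, for a live pattern $y$ and distinct
$x_1,\ldots,x_r$.  Patterns that are not live cannot occur.  Fix $x\in X$ and
condition on $F(x)=p$.  By \eqref{eq:hit}, the events of the first kind that
involve $x$ have total probability at most $a^{-\eta}$.  By \eqref{eq:hit} and
\eqref{eq:degree}, those of the second kind with a given family and a given
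index $i_0$ such that $x_{i_0}=x$ have total probability at most
$Ca^{-\eta(r-1)}$.  Averaging over $p$, we see that the bad events involving
$x$ have total probability $O(a^{-\eta})$.  Each bad event involves $O(1)$
points of $X$, so for large $j_0$ the local lemma avoids them all.  The
resulting $F$ is injective, and its image contains no pattern.  Distinct points
of $X$ are at distance at least $\Lambda$, so $F-\Phi$ is
$(2a/\Lambda)$-Lipschitz.  Any $\Lambda\geq4a_{j_0}/\varepsilon$ therefore
suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
For each of (a), (b) and (c) we give finitely many pattern families, of
dimension less than $D-s$, such that every set violating the property contains
one of their patterns.  Theorem~\ref{thm:avoid}, applied to all these families
with $f=0$, then gives $F$.  For $X=\Z^d$ we take instead $f(x)=(\Lambda x,0)$
and $\varepsilon=1/2$, which makes $F$ bi-Lipschitz.

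In checking \eqref{eq:dimension}, we put $n=r-1$ and number the edges of the
tree so that $b_1\leq\cdots\leq b_n$.  The edge vectors
$v_1\in B_1,\ldots,v_n\in B_n$ are nonzero and determine the pattern up to
translation.  Note that a $k$-flat has $O(b^k)$ lattice points in any ball of
radius $b\geq1$, since it projects injectively onto some $k$ coordinates.

We begin with (a).  For $1\leq k<D$, let $H_k$ consist of the $(2^k+1)$-tuples
of distinct lattice points that lie on a $k$-flat and have at most $2^i$ points
on each $i$-flat with $i<k$.  If (a) fails for a set, the least $k$ for which
it fails yields a pattern of $H_k$.  We claim that $H_k$ has dimension at most
\begin{equation}\label{eq:sigma}
 \sigma_k=\frac{D+k}{2}-\frac{\gamma}{2^k},\qquad\text{where }\gamma=\frac1{D+1}.
\end{equation}
This suffices, because $k\leq D-2s$ is equivalent to $(D+k)/2\leq D-s$.

Here $n=2^k$, and $v_1,\ldots,v_n$ span a space of dimension exactly $k$.  Call
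$l$ a \emph{jump} if $v_l$ is not in the span of $v_1,\ldots,v_{l-1}$.  Let the
jumps be $l_1<\cdots<l_k$.  There are $O(1)$ possibilities for them, so we fix
one that occurs.  Deleting the edges $l_i,\ldots,n$ leaves $n-l_i+2$
components.  Each component lies on an $(i-1)$-flat and so has at most
$2^{i-1}$ points.  Hence $(n-l_i+2)2^{i-1}>2^k$, which gives
\begin{equation}\label{eq:half}
 n-l_i+1\geq2^{k-i+1}\geq2(k-i+1).
\end{equation}
Thus at most half of the indices in any final segment of $1,\ldots,n$ are
jumps.  In particular, the last jump $m=l_k$ is less than $n$.

Choose $v_1,\ldots,v_n$ in order.  There are $O(b_l^D)$ choices at a jump and
$O(b_l^k)$ choices otherwise.  These bounds alone would give dimension at most
$(D+k)/2$, so we need a small saving.  Fix $v_1,\ldots,v_{m-1}$, and let $U$ be
their span, of dimension $k-1$.  We show that the number of choices for the
pair $(v_m,v_{m+1})$ is
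\begin{equation}\label{eq:saving}
 O\bigl(b_m^{D-\gamma}\,b_{m+1}^k\bigr).
\end{equation}
Put $\lambda=b_m^\gamma$ and $V=U+\R v_m$, so that $v_{m+1}\in V$.  Suppose
first that $V\setminus U$ contains a lattice vector of norm at most $\lambda$.
That vector determines $V$, so there are $O(\lambda^D)$ such spaces.  They
account for $O(\lambda^Db_m^kb_{m+1}^k)$ pairs, and
$\gamma D+k=k+1-\gamma\leq D-\gamma$.  Suppose next that there is no such
vector.  Cover $V\cap B_{m+1}$ by $O((b_{m+1}/\lambda)^k)$ subsets of $V$ of
diameter at most $\lambda$.  The lattice points in one subset lie in a single
translate of $U$, so there are $O(\lambda^{k-1})$ of them.  Each of the
$O(b_m^D)$ choices of $v_m$ in this case therefore leaves
$O(b_{m+1}^k/\lambda)$ choices of $v_{m+1}$.  This proves \eqref{eq:saving}.

The number of patterns is thus $O(\prod_l b_l^{\theta_l})$, where
$\theta_m=D-\gamma$, $\theta_l=D$ at the other jumps, and $\theta_l=k$
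elsewhere.  On a final segment not containing $m$, the average of the
$\theta_l$ is $k\leq\sigma_k$.  On a final segment containing $m$, it is at
most $(D+k)/2-\gamma/n=\sigma_k$, by \eqref{eq:half}.  With $b_0=1$, it follows
that
\[
 \prod_{l=1}^n b_l^{\theta_l}
 =\prod_{l=1}^n\Bigl(\frac{b_l}{b_{l-1}}\Bigr)^{\theta_l+\cdots+\theta_n}
 \leq\prod_{l=1}^n\Bigl(\frac{b_l}{b_{l-1}}\Bigr)^{(n-l+1)\sigma_k}
 =\prod_{l=1}^n b_l^{\sigma_k}.
\]
This establishes the bound \eqref{eq:sigma}.

For (b), put $n=\lfloor D/(D-s)\rfloor+1$ and take the family of collinear
$(n+1)$-tuples of distinct lattice points.  Both $1$ and $D/n$ are less than
$D-s$.  It is therefore enough to show that this family has dimension at most
$\sigma$ whenever
\begin{equation}\label{eq:lines}
 \sigma\geq1\quad\text{and}\quad n\sigma>D.
\end{equation}
All the $v_l$ are integer multiples of one primitive vector $u$, and $B_l$
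contains at most $1+2b_l/|u|$ such multiples.  If $|u|>b_1$, there are
$O(b_1^D)$ choices for $v_1$.  Each determines $\pm u$ and leaves $O(b_l/b_1)$
choices for every other $v_l$.  If $|u|=w\leq b_1$, there are $O(w^{D-1})$
choices for $u$, and then $O(b_l/w)$ choices for every $v_l$.  Up to a constant
factor, the total is at most
\[
 \Bigl(b_1^{D-n}+\sum_{1\leq w\leq b_1}w^{D-1-n}\Bigr)\prod_l b_l
 \leq\Bigl(1+\sum_{w\geq1}w^{D-1-n\sigma}\Bigr)\,b_1^{n(\sigma-1)}\prod_l b_l .
\]
The series converges by \eqref{eq:lines}, and
$b_1^{n(\sigma-1)}\leq\prod_l b_l^{\sigma-1}$.  This gives
\eqref{eq:dimension}.

For (c), let $k$ be the largest integer less than $D-s$.  The polynomials of
degree at most $\Delta$ on $\mathbb C^D$ form a space of dimension
$Q=\binom{D+\Delta}{D}$.  Define the \emph{hull} of a finite set to be the
common zero set of those polynomials in this space that vanish on it.
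Comparing the spaces of vanishing polynomials shows that a strictly increasing
chain of nonempty hulls has at most $Q$ members.  We use the standard fact that
a hull of dimension at most $k$ has $O(b^k)$ lattice points in any ball of
radius $b\geq1$, with a constant depending only on $D$ and $\Delta$.
(B\'ezout's theorem bounds the number and degrees of its irreducible
components.  Slice each component of positive dimension along a coordinate that
is not constant on it, and use induction on the dimension.)

Choose an integer $q\geq2$ such that $\sigma=k+DQ/(q-1)$ is less than $D-s$.
For $1\leq i\leq Q$, consider the family of $q^i$-tuples of distinct lattice
points whose hull has dimension at most $k$ and equals the hull of any
$q^{i-1}$ of the points.  Suppose that a set $A_Q$ of $q^Q$ lattice points lies
on an algebraic set as in (c) and contains none of these patterns.  Then we can
successively choose $A_Q\supset A_{Q-1}\supset\cdots\supset A_0$ with
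$\#A_i=q^i$ and with strictly decreasing hulls.  This chain is too long.  So
avoiding these $Q$ families gives (c) with $N=q^Q$.

To bound their dimension, delete the last $q-1$ edges of the tree.  Some
component $T$ of the remaining forest has at least $q^{i-1}$ vertices, so its
points have the same hull as the whole pattern.  Order the vertices, beginning
with those of $T$, so that each vertex after the first is joined to an earlier
one.  Put the first point at the origin and choose the others in this order.  A
point reached along edge $l$ has $O(b_l^k)$ choices inside the hull of the
earlier points and $O(b_l^D)$ choices outside it.  The second case occurs at
most $Q$ times, and there are $O(1)$ possibilities for when it does.  It occurs
only within $T$, where $b_l$ is at most the geometric mean of the $q-1$ deleted
radii.  Hence the number of patterns is $O(\prod_l b_l^\sigma)$, as required.
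\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
The space $X=\{0,1,2,\ldots\}$ has growth $1$.  By \eqref{eq:sigma}, the
families $H_1,\ldots,H_{D-2}$ have dimension less than $D-1$.  Apply
Theorem~\ref{thm:avoid} to them with $f(n)=\Lambda n(1,\ldots,1)$ and
$\varepsilon=1/2$, and put $P_n=F(n)$.  Every coordinate of $P_{n+1}-P_n$ lies
between $\Lambda/2$ and $3\Lambda/2$.  As in (a) above, every $k$-flat with
$1\leq k\leq D-2$ contains at most $2^k$ terms.

For the converse, regard the steps of the given sequence as an infinite word
over a finite alphabet.  Its orbit closure under the shift contains a minimal
subshift.  Hence there is an infinite word $\omega$ each of whose finite
factors occurs in the original word and occurs infinitely often in $\omega$.
Every finite piece of the walk with steps $\omega$ is a translate of a piece of
the original walk.  So its vertices are distinct, and it suffices to find the
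required sets in it.  Suppose that a set $A$ of $2^k$ of its vertices lies on a
$k$-flat, as a single vertex does for $k=0$.  A piece containing $A$ recurs
later, so the walk also contains a translate $A+v$ disjoint from $A$.  Then
$A\cup(A+v)$ consists of $2^{k+1}$ vertices on a $(k+1)$-flat.  This gives the
lower bound for every $k$ by induction.

Ramsey proved that a sequence in $\Z^2$ with bounded steps has arbitrarily
large sets of indices whose terms are collinear \cite[Lemma~1]{R}; see also
\cite[Theorem~1.1]{MR}.  Apply this to the first two coordinates of the given
sequence.  The preimage of a line under this projection is a hyperplane, which
gives the last assertion.
\end{proof}

The strict inequality in Theorem~\ref{thm:avoid} cannot be relaxed.  For
$D\geq2$, the count following \eqref{eq:lines} shows that collinear
$(D+2)$-tuples have dimension at most $1$.  By \cite{MR}, no Lipschitz
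injection of $\Z^{D-1}$ into $\Z^D$ avoids them.  On the other hand, we do not
know whether the bound $\lfloor d/2\rfloor+2$ for lines in $\Z^{d+2}$ is
optimal when $d\geq2$.  Our steps are also very large, so the method does not
decide the questions in \cite{CKS} about unit-step walks in small dimensions.

\paragraph{Attribution and AI disclosure.}
Gerver and Ramsey \cite{GR} found an infinite walk in $\Z^3$ with boundedly
many collinear points, and Lidbetter \cite{Lid} lowered their bound.  Cambie
and Kalviainen \cite{CK} excluded collinear triples by a $2$-adic identity,
using sixteen explicit steps.  Up to a linear map, their walk gives the case
$D=3$ of Theorem~\ref{thm:walk}, and it was the starting point for this paper.
With Shallit \cite{CKS} they then treated unit steps.  The negative results
quoted above are due to Ramsey \cite{R} and to Moreira and Richter \cite{MR},
and the doubling argument for $2^k$ is the classical one behind Hilbert's cube
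lemma.  Krauthgamer and Lee \cite{KL} and Bernshteyn and Yu \cite{BY} used the
local lemma at many scales to embed graphs of polynomial growth in lattices,
without incidence conditions.  Theorem~\ref{thm:avoid} is analogous to results
on Cantor sets that avoid patterns \cite{FP,DPZ}.  Those constructions are free
to discard points, whereas here every point of $X$ must be placed near the
images of its neighbors.  The map $g$ uses the exponential shifts of Miller,
Peng and Xu \cite{MPX}.  Inequality \eqref{eq:tail} is a standard moment
argument, as in \cite{JOR}, and controlling a sum through its partially fixed
subsums follows an idea of Kim and Vu \cite{KV}.  This paper was written by an
AI system.  Its proofs involve no computer calculation and have not been
formalized.

\end{document}
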